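\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}
\renewcommand{\theTheo}{\Alph{Theo}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\D}{\mathsf D}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ve}{\varepsilon}

\title{Nonexact oracle inequalities with the optimal leading constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
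We give nonexact oracle inequalities for empirical risk minimization and its regularized version that require only nonnegative integrable losses. They are optimal for every model, every distribution and every leading constant, in the following sense. Any inequality that holds at sample size $n$ for all the functions that fit the data is recovered at sample size $Ln$, with its leading constant and its residual multiplied by $1+\delta$. The factor $L$ depends only on $\delta$ and on the leading constant.

The main tool is a converse to the symmetrization inequality with constant $1+\delta$, in which each function is replaced by a minorant. The factor $2$ of that inequality must be kept exactly: we construct a class for which any larger factor gives a suboptimal leading constant, and for which no fixed point condition of the usual kind holds.
\end{abstract}

\section{Introduction and main results}

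Let $Z_1,Z_2,\ldots$ be independent with common law $P$ on a space $\cZ$. Write $Pg=\int g\,dP$ and $P_ng=n^{-1}\sum_{i\le n}g(Z_i)$. A \emph{model} is a countable set $F$. Each $f\in F$ has a nonnegative integrable loss $\ell_f$, a risk $R(f)=P\ell_f$ and an empirical risk $R_n(f)=P_n\ell_f$. A procedure $\hat f_n$ satisfies an oracle inequality with \emph{leading constant} $A$ and \emph{residual} $r$ if, with high probability,
\begin{equation}\label{eq:oi}
R(\hat f_n)\le A\inf_{f\in F}R(f)+r.
\end{equation}
The inequality is called \emph{nonexact} when $A>1$.

Lecu\'e and Mendelson \cite{LM} proved a general inequality of this type for empirical risk minimization (ERM). Put $V(\ell_F)=\{\theta\ell_f:0\le\theta\le1,\ f\in F\}$ and $b_n(\ell_F)=\|\max_{i\le n}\sup_f\ell_f(Z_i)\|_{\psi_1}$. Suppose that $0<\epsilon<1/2$ and that
\begin{gather}
P\ell_f^2\le B_nP\ell_f+B_n^2/n\quad\text{for all }f\in F,\label{eq:bern}\\
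\E\sup\{|(P-P_n)h|:h\in V(\ell_F),\ Ph\le\lambda^*\}\le\epsilon\lambda^*/4.\label{eq:fix}
\end{gather}
Their Theorem A states that ERM then satisfies \eqref{eq:oi} with probability $1-8e^{-x}$, where
\begin{equation}\label{eq:LM}
A=1+3\epsilon,\qquad r=\max\Big(\lambda^*,\ c\,\frac{(b_n(\ell_F)+B_n/\epsilon)x}{\epsilon n}\Big).
\end{equation}
They note that the sharpness of their method is not established. We replace \eqref{eq:LM} by a bound that needs neither an envelope nor \eqref{eq:bern}, and we show that this bound is sharp in both $A$ and $r$.

The leading constant is the delicate part. If losses of mean $\lambda$ can have empirical means as low as $\lambda-D$, the corresponding leading constant is $\lambda/(\lambda-D)$. An estimate of $D$ up to an absolute factor $c$ gives no upper bound on this ratio once $D\ge\lambda/c$. To cover every $A$, one has to identify $D$ up to a factor $1+\delta$.

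\subsection{Empirical risk minimization}

Let $(\ve_i)$ be independent symmetric signs, independent of the sample. For a countable class $H$ of nonnegative integrable functions, set $W_n(H)=\inf_{h\in H}P_nh$ and
\begin{equation}\label{eq:Lambda}
\Lambda_{n,x}(H)=\sup_{(g_h)}\bigg\{\E\inf_{h\in H}\Big(Pg_h-\frac2n\sum_{i=1}^n\ve_ig_h(Z_i)\Big)-2\sqrt{\frac xn}\,\sup_{h\in H}\|g_h\|_{L_2}\bigg\}.
\end{equation}
The supremum is over all systems of \emph{minorants} $0\le g_h\le h$ that are bounded in $L_2(P)$. Thus $\Lambda_{n,x}\ge0$, and we put $\Lambda_{n,x}(\emptyset)=\infty$. For $\lambda>0$ and $A\ge1$, define
\[
S_\lambda=\{\lambda\ell_f/R(f):R(f)\ge\lambda\},\qquad
\rho_{n,x}(A)=\sup_{\lambda>0}\big(\lambda-A\Lambda_{n,x}(S_\lambda)\big)_+.
\]
Let $U_x(f)=\inf\{u:\Pro(R_n(f)>u)\le e^{-x}\}$ be the upper quantile of the empirical risk of a single function.

\begin{Definition}
A pair $(A,r)$, with $A\ge1$ and $r\ge0$, is \emph{valid at $(n,x)$} if, for every $s>0$, the following holds with probability at least $1-e^{-x}$: every $h\in V(\ell_F)$ with $P_nh<s$ satisfies $Ph\le As+r$.
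\end{Definition}

This is the oracle inequality for all the functions that fit the data at level $s$. It is also a property of ERM itself. A pair fails to be valid exactly when there are a finite subset of $V(\ell_F)$ and a constant loss $s$ such that ERM on their union has risk above $As+r$ with probability larger than $e^{-x}$, ties being broken in favor of the constant.

\begin{Theo}\label{thA}
There is an absolute constant $c$ such that the following holds for every model, every $P$, all $A\ge1$, $x>0$ and $0<\delta\le1/2$.
\begin{enumerate}
\item[(1)] The pair $(A,\rho_{n,x}(A))$ is valid at $(n,x)$. With probability at least $1-2e^{-x}$, every minimizer $\hat f_n$ of $R_n$ satisfies
\[
R(\hat f_n)\le A\inf_{f\in F}U_x(f)+\rho_{n,x}(A).
\]
\item[(2)] Let $(A,r)$ be valid at $(n,x)$, where $c\log(A/\delta)\le x\le n$. Then, for every $N\ge c(A/\delta)^{14}n$,
\[
\rho_{N,x}\big((1+\delta)A\big)\le(1+\delta)r.
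\]
\item[(3)] Let $(1+\epsilon,r)$ be valid at $(n,x)$, where $0<\epsilon\le1$ and $c\log(1/\delta)\le x\le n$, and assume \eqref{eq:bern}. Then, for every $N\ge c\delta^{-14}n$,
\[
\rho_{N,x}\big(1+(1+\delta)\epsilon\big)\le(1+\delta)r+\delta\,\frac{B_nx}{\epsilon n}.
\]
\end{enumerate}
\end{Theo}

By part (2), the bound in part (1) matches every valid inequality, however it was proved, at the price of a constant factor in the sample size. In part (3) this factor stays bounded as $\epsilon\to0$. Theorem \ref{th:engine} below gives a similar converse for the model itself, without the star-shaped hull. The quantile $U_x$ cannot be avoided: ERM prefers a constant loss $u<U_x(f)$ to $f$ with probability larger than $e^{-x}$.

\begin{Remark}\label{rem:LM}
Under \eqref{eq:bern} and \eqref{eq:fix}, and for $x\ge1$, the pair
\[
\big(1+\epsilon,\ \epsilon\lambda^*+7B_nx/(\epsilon n)\big)
\]
is valid at $(n,x)$; see the end of Section \ref{sec:A}. Moreover, $U_x(f)\le(1+\epsilon)R(f)+c(b_n(\ell_f)+B_n)x/(\epsilon n)$ by \cite[(2.1)]{LM}. So \eqref{eq:LM} holds with the envelope replaced by the loss of the oracle, and with the other two terms multiplied by $\epsilon$. This remark and part (1) follow quickly from known concentration inequalities. The substance of Theorem \ref{thA} is in parts (2) and (3).
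\end{Remark}

Fixed point conditions such as \eqref{eq:fix} are studied in \cite{BM,Kol}. The small-ball method \cite{Men1,Men2} avoids upper tail assumptions by passing to particular minorants, such as indicators and truncations. These works give sufficient conditions.

The closest earlier result is the theorem of Vapnik and Chervonenkis \cite{VC}. It says that a bounded class satisfies a one-sided uniform law of large numbers if and only if it can be approximated from below, in $L_1$, by classes of asymptotically small entropy. That theorem concerns consistency and gives no sample size. Proposition \ref{prop:example} shows that, for a fixed leading constant, minorants with negligible fluctuations need not exist at any sample size proportional to $n$. This is why \eqref{eq:Lambda} keeps the Rademacher process inside the infimum.

\subsection{Regularized empirical risk minimization}

Let $\reg:F\to[0,\infty)$ be any regularizing function, and let $\hat f_n^{\rm RERM}$ minimize $R_n+\reg$. Set
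\[
H_{\reg}=\Big\{\frac{\ell_f+\reg(f)}{R(f)}:\reg(f)<R(f)\Big\},\qquad
A_{n,x}=\max\Big(1,\frac1{\Lambda_{n,x}(H_{\reg})}\Big).
\]
Inequalities for this procedure, such as Theorem B of \cite{LM}, rest on a bound of the form
\begin{equation}\label{eq:pen}
R(f)\le A\big(R_n(f)+\reg(f)\big)\quad\text{for all }f\in F.
\end{equation}
The next result identifies the best constant in \eqref{eq:pen} for each regularizing function.

\begin{Theo}\label{thB}
There is an absolute constant $c$ such that the following holds.
\begin{enumerate}
\item[(1)] If $A_{n,x}<\infty$, then \eqref{eq:pen} holds with $A=A_{n,x}$, with probability at least $1-e^{-x}$. With probability at least $1-2e^{-x}$,
\[
R(\hat f_n^{\rm RERM})\le A_{n,x}\inf_{f\in F}\big(U_x(f)+\reg(f)\big).
\]
\item[(2)] Let $A\ge1$, $0<\delta\le1/2$ and $c\log(A/\delta)\le x\le n$. If \eqref{eq:pen} holds with probability at least $1-e^{-x}$, then $A_{N,x}\le(1+\delta)A$ for every $N\ge c(A/\delta)^{14}n$.
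\end{enumerate}
\end{Theo}

\subsection{A converse to the symmetrization inequality}

Let $H$ be a finite class of centered functions, let $(\beta_h)$ be real numbers, and let $g_h\le h$ be integrable. Symmetrization gives
\begin{equation}\label{eq:sym}
\E\max_h(\beta_h-P_Nh)\le\E\max_h\Big(\beta_h+P(h-g_h)+\frac2N\sum_{i=1}^N\ve_ig_h(Z_i)\Big).
\end{equation}
With $g_h=h$ the right-hand side can be much too large, because it also responds to upward deviations. For suitable minorants, almost nothing is lost.

\begin{Theo}\label{thC}
There is an absolute constant $c$ such that the following holds. Let $H$ be a finite class of integrable functions with $Ph=0$, let $(\beta_h)$ be real numbers, and let $0<\delta\le1/2$. For every $N\ge c\delta^{-14}n$ there are integrable $g_h\le h$ with
\[
\E\max_h\Big(\beta_h+P(h-g_h)+\frac2N\sum_{i=1}^N\ve_ig_h(Z_i)\Big)
\le\E\max_h(\beta_h-P_nh)+\delta\,\E\max_h(-P_nh).
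\]
\end{Theo}

There is no sign or moment condition beyond integrability, and $c$ does not depend on the cardinality of $H$. For two-sided suprema, a description up to absolute constants is due to Bednorz and Martynek \cite{BeM,Tal}. It is based on the Bernoulli theorem of Bednorz and Lata{\l}a \cite{BL}.

The first step of our proof, Lemma \ref{lem:chain}, follows that line of work and loses an absolute constant. The sharp constant comes from Lemmas \ref{lem:neg} and \ref{lem:main}. There, noisy observations of a random member of the class identify sets on which it is almost certain to be large. Inside these sets we copy a given unfavorable sample, and outside them we place the sample where the function is small. The construction is in the spirit of the container method \cite{BMS,ST}. It also uses Talagrand's chopping into levels \cite{Tal} and Marton's sequential coupling \cite{Mar}.

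Below, $c$ denotes absolute constants that may change from line to line, and $y_\pm=\max(\pm y,0)$. We write $I(\cdot\,;\cdot)$ for mutual information and $\kl(p,q)$ for the relative entropy between Bernoulli laws.

\section{Preliminaries to the proofs}

\subsection{Lower bounds for nonnegative classes}

\begin{Lemma}\label{lem:conc}
Let $G$ be a countable class of nonnegative functions with $\sigma=\sup_g\|g\|_{L_2}<\infty$. Then
\[
\operatorname{Var}W_n(G)\le\sigma^2/n,\qquad
\Pro\big(W_n(G)<\E W_n(G)-2\sigma\sqrt{x/n}\big)\le e^{-x}.
\]
Consequently, $\Pro(W_n(H)<\Lambda_{n,x}(H))\le e^{-x}$ for every class $H$ as in \eqref{eq:Lambda}.
\end{Lemma}

\begin{proof}
By approximation we may take $G$ finite. Let $W^{(i)}$ be the value of $W=W_n(G)$ when $Z_i$ is replaced by an independent copy $Z_i'$. If $g$ attains the minimum $W$, then $W^{(i)}-W\le g(Z_i')/n$. Hence
\[
\sum_i\E\big[(W^{(i)}-W)_+^2\mid Z_1,\ldots,Z_n\big]\le v:=\sigma^2/n.
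\]
The Efron--Stein inequality gives the variance bound. By \cite[Corollary 3]{BLM}, the same condition implies $\Pro(W<\E W-u)\le\exp(-u^2/4v)$.

If $G$ is a system of minorants of $H$, then $W_n(H)\ge W_n(G)$. By symmetrization, $\E W_n(G)$ is at least the expectation in \eqref{eq:Lambda}. It remains to take a sequence of systems approaching the supremum.
\end{proof}

\subsection{Poisson samples and couplings}\label{sec:poisson}

In this subsection $\cZ$ and $T$ are finite sets, and $t$ is a random element of $T$ with a fixed law $\mu$. A \emph{family} $h=(h_t)$ consists of functions on $\cZ$ indexed by $T$, and $\|h\|=\E P|h_t|$. A \emph{Poisson sample of size $m$} is a random measure $\eta$ whose masses $\eta(z)$ are independent Poisson variables with means $mP(z)$.

Let $\cK_m$ be the set of families of measures $\nu_t=\E[\eta\mid t]/m$ that arise from couplings of $t$ with such a sample. Define
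\[
\D_m(h)=\sup_{\nu\in\cK_m}\E(P-\nu_t)h_t.
\]
This version of Fernique's functional (see \cite{vH}) is nonnegative and sublinear in $h$. It is nonincreasing in $m$, because independent thinning shows that $\cK_{m'}\subset\cK_m$ for $m'\ge m$.

\begin{Lemma}\label{lem:info}
Let $Y$ be a random variable with finitely many values, and let $\psi:\cZ\to[-1,1]$ be determined by $Y$. For $\nu\in\cK_m$ and $0<\tau\le1$,
\[
|\E(P-\nu_t)\psi|\le\tau\,\E P\psi^2+\frac{I(t;Y)}{\tau m}.
\]
\end{Lemma}

\begin{proof}
Realize $\nu$ by a sample $\eta$ that is conditionally independent of $Y$ given $t$. Then $I(\eta;Y)\le I(t;Y)$. For a fixed $\psi$ we have $\log\E e^{\pm\tau(\eta-mP)\psi}\le m\tau^2P\psi^2$. The variational formula for relative entropy now gives $\pm\tau\E(\eta-mP)\psi\le m\tau^2\E P\psi^2+I(\eta;Y)$.
\end{proof}

The next lemma allows us to use a separate sample for each range of values of $h$. It is a Poisson counterpart of the comparison for chopping maps.

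\begin{Lemma}\label{lem:split}
Suppose that $\phi_1,\ldots,\phi_J$ and $y\mapsto y-\sum_j\phi_j(y)$ are nondecreasing on $\mathbb R$. Let $\eta_1,\ldots,\eta_J$ be mutually independent Poisson samples of size $m$, coupled with $t$ in any way. Then
\[
\E\sum_j(P-\eta_j/m)\phi_j(h_t)\le\D_m(h).
\]
\end{Lemma}

\begin{proof}
We may assume that $\sum_j\phi_j(y)=y$, by adding the remainder to the list together with a sample independent of everything else. For $\beta,y\in\mathbb R^T$,
\begin{equation}\label{eq:super}
\sum_j\max_k\big(\beta_k-\phi_j(y_k)\big)\le\max_k(\beta_k-y_k)+(J-1)\max_k\beta_k.
\end{equation}
Indeed, let $k_j$ attain the $j$th maximum on the left, and let $k$ be one of the $k_j$ with the smallest $y_{k_j}$. Then $\sum_j\phi_j(y_{k_j})\ge y_k$, which gives \eqref{eq:super}.

For $0\le s\le1$, take independent Poisson samples $\eta^s$ of size $sm$ and $\eta_j^s$ of size $(1-s)m$. Put
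\[
\Psi(s)=\E\max_k\Big(\beta_k-\eta^sh_k-\sum_j\eta_j^s\phi_j(h_k)\Big).
\]
The derivative of a Poisson expectation with respect to the mean is the expected effect of adding one point. So \eqref{eq:super}, applied to the random vector inside the maximum and to $y_k=h_k(z)$, gives $\Psi'\ge0$. Therefore
\[
-\E\sum_j\eta_j\phi_j(h_t)\le\Psi(0)-\E\beta_t\le\E\max_k(\beta_k-\eta h_k)-\E\beta_t.
\]
By Kantorovich duality, the infimum of the right-hand side over $\beta$ is the supremum of $-\E\eta h_t$ over all couplings. Divide by $m$ and add $\E Ph_t$.
\end{proof}

\begin{Lemma}\label{lem:seq}
Let $(\cF_k)$ be a finite filtration, let $X_k\in\{0,1\}$ be $\cF_k$-measurable, and put $\pi_k=\Pro(X_k=1\mid\cF_{k-1})$. Let $0<p_k\le1$ and $\bar p_k=1-e^{-p_k}$. On an extension of the probability space there are Poisson variables $\xi_k$ with means $p_k$, independent of one another and of $\cF_0$, such that:
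\begin{enumerate}
\item[(a)] $\E(\xi_k-X_k)_+\le\E(\bar p_k-\pi_k)_++p_k^2$;
\item[(b)] if $\pi_k\ge\bar p_k$ almost surely, then $\E\xi_k\one_{\mathcal E}\ge\E[X_k\one_{\mathcal E}\,\bar p_k/\pi_k]$ for every event $\mathcal E$ of the original space.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\omega_k$ be independent uniform variables on $[0,1]$, independent of the original space. Put $\zeta_k=1-\pi_k\omega_k$ if $X_k=1$, and $\zeta_k=(1-\pi_k)\omega_k$ otherwise. Given $\cF_{k-1}$ and $\omega_1,\ldots,\omega_{k-1}$, the variable $\zeta_k$ is uniform. Let $\xi_k$ be the quantile of order $\zeta_k$ of the Poisson law with mean $p_k$. Almost surely, $\xi_k\ge1$ if and only if $\zeta_k>1-\bar p_k$, and $X_k=1$ if and only if $\zeta_k>1-\pi_k$. Both claims follow, since $\E(\xi_k-1)_+\le p_k^2$.
\end{proof}

\subsection{Bernoulli processes}

The following is a form of the fixed-law Bernoulli theorem of Liu and Zadik \cite{LZ}. We deduce it from \cite{BL} by Liu's tensorization argument \cite{Liu,vH}.

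\begin{Lemma}\label{lem:BL}
Let $(v_t)_{t\in T}$ be vectors in $\mathbb R^k$, and let $t,t'$ be independent with law $\mu$. Put
\[
J_\mu(s)=-\E_t\log\E_{t'}\exp\Big(-\sum_i\min\{s^2(v_{t,i}-v_{t',i})^2,1\}\Big).
\]
Then $\int_0^\infty J_\mu(s)s^{-2}\,ds\le c\sup\E\langle\ve,v_t\rangle$, where the supremum is over all couplings of $t$ with the sign vector $\ve$.
\end{Lemma}

\begin{proof}
We first bound the integral by $cb$, where $b=\E\max_t\langle\ve,v_t\rangle$. By \cite[Theorem 1.1]{BL} and the majorizing measure theorem \cite{Tal}, we can write $v_t=y_t+y_t'$ with $\|y'_t\|_1\le cb$, and find increasing partitions $\mathcal A_l$ of $T$ such that
\[
|\mathcal A_0|=1,\qquad|\mathcal A_l|\le2^{2^l},\qquad\sum_{l\ge0}2^{l/2}\Delta_l(t)\le cb.
\]
Here $\Delta_l(t)$ is the Euclidean diameter of the image under $y$ of the cell of $\mathcal A_l$ that contains $t$.

Given $s$, let $l(t)$ be the least $l$ with $s\Delta_l(t)\le2^{l/2}$. The cells at the levels $l(t)$ form a partition of $T$. By Kraft's inequality its entropy is at most $2\,\E2^{l(t)}\one_{l(t)\ge1}$. Restrict $t'$ to the cell of $t$ and apply Jensen's inequality. A point drawn from $\mu$ conditioned on this cell again has law $\mu$, so
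\[
J_\mu(s)\le c\,\E2^{l(t)}\one_{l(t)\ge1}+cs^2\Delta_0^2\one_{s\Delta_0\le1}+c\,\E\sum_i\min\{s^2(y'_{t,i})^2,1\}.
\]
If $l(t)=l\ge1$, then $s>2^{(l-1)/2}/\Delta_{l-1}(t)$. Also $\int_0^\infty\min\{s^2u^2,1\}s^{-2}\,ds=2|u|$. Integrating gives the bound $cb$.

Now let $\mu$ have rational weights, and let $q$ be a multiple of their denominators. Let $T_q\subset T^q$ consist of the sequences with empirical law $\mu$, and let $\mu_q$ be uniform on $T_q$. To each sequence associate the concatenation of its vectors. Since $\mu^{\otimes q}(T_q)\ge(q+1)^{-|T|}$, we have
\[
J_{\mu_q}(s)\ge qJ_\mu(s)-|T|\log(q+1).
\]
On the other hand, $\E\max_{T_q}\sum_{l\le q}\langle\ve^l,v_{t_l}\rangle\le q\sup\E\langle\ve,v_t\rangle$. To see this, take a maximizing sequence and a uniform index $l$; then $(t_l,\ve^l)$ is an admissible coupling. Apply the first part to $\mu_q$, divide by $q$, and use Fatou's lemma. The general case follows by approximating $\mu$ and using Fatou's lemma again.
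\end{proof}

\section{Proof of Theorem \ref{thA}}\label{sec:A}

Theorems \ref{thA} and \ref{thB} follow from the next statement, which we deduce here from Theorem \ref{thC}. It also applies directly to $H=\{\ell_f:R(f)\ge\lambda\}$ when the risks are bounded.

\begin{Theorem}\label{th:engine}
Let $H$ be a countable class of nonnegative functions with $Ph\le M$, and let $\sigma=\sup_h\|h\|_{L_2}\in[0,\infty]$. Let $0\le s\le M$, $0<\delta\le1/2$ and $c\log(1/\delta)\le x\le n$. If $\Pro(W_n(H)<s)\le e^{-x}$, then, for $N\ge c\delta^{-14}n$,
\[
\Lambda_{N,x}(H)\ge s-\delta\min\big\{M,\ M-s+\sigma\sqrt{x/n}\big\}.
\]
\end{Theorem}

\begin{proof}
It is enough to prove the inequality with $c\delta$ in place of $\delta$. We may assume that $x\ge2\log(1/\delta)\ge1$.

\emph{Step 1.} Assume that $\sigma<\infty$, and put $w=\E W_n(H)$. We show that
\begin{equation}\label{eq:exp}
\Lambda_{N,x}(H)\ge w-\delta(M-w)-4\sigma\sqrt{x/N}.
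\end{equation}
Let $H'\subset H$ be finite. Apply Theorem \ref{thC} to the functions $h-Ph$, $h\in H'$, with $\beta_h=-Ph$, and add $Ph$ back to the minorants. We have $\E\max_{H'}(P-P_n)h\le M-w$ and $0\le Ph\le\sigma$. So we obtain $g_h\le h$ with
\begin{equation}\label{eq:finite}
\E\min_{h\in H'}\Big(Pg_h-\frac2N\sum_i\ve_ig_h(Z_i)\Big)\ge w-\delta(M-w)-\frac{2\sigma}{\sqrt N}.
\end{equation}
The contraction principle for Rademacher sums remains true when arbitrary constants are added inside the maximum \cite{MZ}. Since $P(g_h)_+\ge Pg_h$, replacing $g_h$ by $(g_h)_+$ preserves \eqref{eq:finite}.

The systems $0\le g_h\le h$, $h\in H$, form a compact set in the product of the weak $L_2$ topologies. Each condition \eqref{eq:finite} defines a nonempty closed convex subset, and these subsets decrease as $H'$ grows. Hence one system satisfies all the conditions. Monotone convergence gives \eqref{eq:exp}.

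\emph{Step 2.} By Lemma \ref{lem:conc} and Cantelli's inequality,
\[
w\ge s-2e^{-x/2}\sigma/\sqrt n\ge s-2\delta\sigma/\sqrt n.
\]
Together with \eqref{eq:exp}, this gives $\Lambda_{N,x}(H)\ge s-c\delta(M-s+\sigma\sqrt{x/n})$.

\emph{Step 3.} For the other bound we truncate. We may assume that $M>0$. Put
\[
K=\lceil1/\delta\rceil,\qquad l=\lfloor n/K\rfloor,\qquad n'=n+l,\qquad B=8KnM/x,
\]
and let $H^B=\{\min(h,B):h\in H\}$.

Suppose that $W_{n'}(H^B)<sn/n'$, and choose $h$ with $\sum_{i\le n'}\min(h(Z_i),B)<ns$. The number $k$ of indices with $h(Z_i)>B$ is less than $x/(4K)\le n/(4K)$. Hence $k=0$ if $l=0$, and $k\le l/2$ otherwise. Discard a uniformly chosen set of $l$ indices. It contains all these $k$ indices with probability
\[
\prod_{i<k}\frac{l-i}{n'-i}\ge(8K)^{-k}\ge e^{-x/2}.
\]
In that case the remaining $n$ points give $h$ an empirical mean below $s$. Unconditionally, these $n$ points have law $P^n$. It follows that $\Pro(W_{n'}(H^B)<sn/n')\le e^{-x/2}$, and so $\E W_{n'}(H^B)\ge s-2\delta M$.

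The functions in $H^B$ have squared $L_2$ norms at most $BM=8KnM^2/x$. By \eqref{eq:exp}, applied to $H^B$ and $n'\le2n$,
\[
\Lambda_{N,x}(H)\ge\Lambda_{N,x}(H^B)\ge s-3\delta M-4M\sqrt{8Kn/N}\ge s-c\delta M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
(1) Let $\lambda>As+\rho_{n,x}(A)$, so that $\Lambda_{n,x}(S_\lambda)>s$. Every $h\in V(\ell_F)$ with $Ph\ge\lambda$ dominates a member of $S_\lambda$. By Lemma \ref{lem:conc}, with probability at least $1-e^{-x}$, no such $h$ has $P_nh<s$. Letting $\lambda$ decrease proves validity.

If $s>\inf_fU_x(f)$, then some fixed $f$ has $R_n(f)<s$ with probability at least $1-e^{-x}$. On that event $R_n(\hat f_n)<s$. Use validity and let $s$ decrease to the infimum.

(2) Put $A'=(1+\delta)A$. If $\lambda\le r$, then $\lambda-A'\Lambda_{N,x}(S_\lambda)\le r$. Let $\lambda>r$ and $s=(\lambda-r)/A$. Validity at the levels below $s$ gives $\Pro(W_n(S_\lambda)<s)\le e^{-x}$. Apply Theorem \ref{th:engine} with $M=\lambda$ and accuracy $\delta/A'$. It yields
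\[
\lambda-A'\Lambda_{N,x}(S_\lambda)\le\lambda-(1+\delta)(\lambda-r)+\delta\lambda=(1+\delta)r.
\]

(3) Put $A=1+\epsilon$ and $A'=A+\delta\epsilon\le3$, and take $\lambda>r$ and $s$ as before. Then $\lambda-s\le\epsilon\lambda+r$. By \eqref{eq:bern}, the class $S_\lambda$ has $\sigma^2\le B_n\lambda+B_n^2/n$, so $\sigma\sqrt{x/n}\le\epsilon\lambda+2B_nx/(\epsilon n)$. Also $1+\delta\epsilon/2\le A'/A\le1+\delta/2$. Theorem \ref{th:engine} with accuracy $\delta/12$ gives
\[
\lambda-A'\Lambda_{N,x}(S_\lambda)\le-\frac{\delta\epsilon\lambda}2+\Big(1+\frac\delta2\Big)r+\frac\delta4\Big(2\epsilon\lambda+r+\frac{2B_nx}{\epsilon n}\Big),
\]
which implies the claim.
\end{proof}

To verify Remark \ref{rem:LM}, note that $\min(1,\lambda^*/\lambda)S_\lambda$ is contained in the class appearing in \eqref{eq:fix}. Hence $\E W_n(S_\lambda)\ge\lambda-\epsilon(\lambda+\lambda^*)/4$. By \eqref{eq:bern}, $2\sigma\sqrt{x/n}\le\epsilon\lambda/4+5B_nx/(\epsilon n)$. Lemma \ref{lem:conc} shows that, with probability at least $1-e^{-x}$,
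\[
W_n(S_\lambda)\ge(1-\epsilon/2)\lambda-\epsilon\lambda^*/4-5B_nx/(\epsilon n).
\]
The right-hand side exceeds $s$ when $\lambda>(1+\epsilon)s+\epsilon\lambda^*+7B_nx/(\epsilon n)$.

\section{Proof of Theorem \ref{thB}}

Let $A\ge1$. Functions with $\reg(f)\ge R(f)$ satisfy \eqref{eq:pen} automatically, so \eqref{eq:pen} is the event $\{W_n(H_{\reg})\ge1/A\}$. The first claim of part (1) is therefore Lemma \ref{lem:conc}. On that event,
\[
R(\hat f_n^{\rm RERM})\le A_{n,x}\big(R_n(f)+\reg(f)\big)\quad\text{for every }f.
\]
The second claim follows by taking $f$ close to the infimum and using the definition of $U_x(f)$.

For part (2), the members of $H_{\reg}$ have means at most $2$. Theorem \ref{th:engine}, with $M=2$, $s=1/A$ and accuracy $\delta/(4A)$, gives
\[
\Lambda_{N,x}(H_{\reg})\ge\frac{1-\delta/2}{A}\ge\frac1{(1+\delta)A}.\qquad\qed
\]

\section{Proof of Theorem \ref{thC}}

We work in the setting of Section \ref{sec:poisson}, with a fixed integer $K\ge4$. The first two lemmas write a family as a part with negligible fluctuations plus a part that is bounded in $L_1$ and almost nonnegative. The third lemma constructs the minorant of this second part.

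\begin{Lemma}\label{lem:chain}
If $S>0$ and $\D_m(h)\le S$, then $h=a+b$ with $\|b\|\le cS$ and $\D_{K^2m}(\pm a)\le cS/K$.
\end{Lemma}

\begin{proof}
Let $\bar\eta$ be a Poisson sample of size $2m$, with points $z_i$. Conditionally on $\bar\eta$, couple $t\sim\mu$ with signs $\ve_i$, and let $\eta$ consist of the points with negative sign. Then $\eta$ is a Poisson sample of size $m$. Since $t$ is independent of $\bar\eta$,
\[
\E(P-\eta/m)h_t=\frac1{2m}\E\sum_i\ve_ih_t(z_i).
\]
Put $\varphi_s(t,t')=\min\{s^2(h_t-h_{t'})^2,1\}$. For $0\le\varphi\le1$ we have $\E e^{-\bar\eta\varphi}\le e^{-mP\varphi}$. Apply Lemma \ref{lem:BL} conditionally on $\bar\eta$ and then Jensen's inequality, as in \cite{BeM}. This shows that
\[
J(s)=-\E_t\log\E_{t'}e^{-mP\varphi_s(t,t')}\quad\text{satisfies}\quad\int_0^\infty J(s)s^{-2}\,ds\le cmS.
\]
As $J$ is nondecreasing, $\sum_{j\in\mathbb Z}2^{-j}J(2^j)\le cmS$.

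Fix integers $j_0<j_1$. Given $t$, draw independent indices $t_j$, $j_0\le j\le j_1$, as follows: $t_{j_0}$ has law $\mu$; $t_{j_1}=t$; and every other $t_j$ has law proportional to $\mu(\cdot)\exp(-mP\varphi_{2^j}(t,\cdot))$. Put
\[
\varphi^j=\varphi_{2^j}(t,t_j),\qquad\kappa_j=I(t;t_j)+m\E P\varphi^j.
\]
Then $\kappa_j\le J(2^j)$ for $j_0<j<j_1$, while $\kappa_{j_0}=O(4^{j_0})$ and $\kappa_{j_1}\le\log|T|$. Choose $-j_0$ and $j_1$ so large that $\sum_j2^{-j}\kappa_j\le cmS$ and $|h_t-h_{t'}|\le2^{-j_0}$ everywhere.

Let $\psi_j$ be $2^{j-1}(h_{t_{j+1}}-h_{t_j})$ clipped to $[-1,1]$, and define
\[
\tilde a=h_{t_{j_0}}+\sum_{j_0\le j<j_1}2^{1-j}\psi_j,\qquad a_t=\E[\tilde a\mid t].
\]
We have $\psi_j^2\le\varphi^j+\varphi^{j+1}$ and $I(t;(t_j,t_{j+1}))\le I(t;t_j)+I(t;t_{j+1})$. For $\nu\in\cK_{K^2m}$, Lemma \ref{lem:info} with $\tau=1/K$ gives
\[
|\E(P-\nu_t)\psi_j|\le\frac{\kappa_j+\kappa_{j+1}}{Km}.
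\]
The term $h_{t_{j_0}}$ is independent of $t$ and contributes nothing. Hence $\D_{K^2m}(\pm a)\le cS/K$.

Fix $z$, and let $i$ be the first index with $|h_t(z)-h_{t_i}(z)|>2^{-i}$. If there is none, no increment is clipped and $\tilde a(z)=h_t(z)$. Otherwise $i>j_0$, and the increments with $j\le i-2$ are not clipped. Thus
\[
|h_t(z)-\tilde a(z)|\le2^{1-i}+\sum_{j\ge i-1}2^{1-j}=10\cdot2^{-i}\varphi^i(z).
\]
It follows that $\|h-a\|\le10\sum_i2^{-i}\kappa_i/m\le cS$.
\end{proof}

In the next two lemmas we may assume that the numbers $p_z=mP(z)$ are as small as we wish, once the levels $\theta_j$ have been fixed. Indeed, we can split each point of $\cZ$ into many equal parts. This does not change $\D_m$ for families defined on $\cZ$. Averaging the resulting family over the parts preserves all the conclusions. We order the pairs $(j,z)$ lexicographically, with $j$ first.

\begin{Lemma}\label{lem:neg}
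If $V>0$ and $\D_m(b)+\|b\|\le V$, there is a family $u\ge0$ with
\[
\|u\|\le8V,\qquad\|(b+u)_-\|\le9V/K,\qquad\D_{K^4m}(\pm u)\le16V/K.
\]
\end{Lemma}

\begin{proof}
Let $\theta_j=2^{-j}\theta_0$, where $\theta_0>\max b_-$, and choose $J$ with $\theta_J\le V/K$. For $1\le j\le J$, let $E_j$ be the random set $\{z:(b_t)_-(z)>\theta_j\}$. Then
\[
(b_t)_--\theta_J\le\sum_j\theta_j\one_{E_j}\le2(b_t)_-.
\]
Given $t$, let $Y_{jz}$ be independent Bernoulli variables with means $p_z(1+K\one_{E_j}(z))$. Let $q_j(z)$ be the conditional probability that $z\in E_j$, given the $Y$'s that precede $(j,z)$. The conditional mean of $Y_{jz}$ given those variables is $p_z(1+Kq_j(z))\ge p_z$.

Apply Lemma \ref{lem:seq}(b) to the sequence $(Y_{jz})$. It gives independent Poisson samples $\xi_j$ of size $m$ with
\[
\E\,\xi_j(z)\one_{E_j}(z)\ge(1-e^{-p_z})\,\E\frac{(1+K)q_j(z)}{1+Kq_j(z)}\ge\frac{p_z}4\,\E\min\{Kq_j(z),1\}.
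\]
Use Lemma \ref{lem:split} with $\phi_j(y)=-(\min(y_-,\theta_j)-\theta_{j+1})_+$. Since $-\phi_j(b_t)\ge\theta_j\one_{E_j}/2$, we get
\begin{equation}\label{eq:hit}
\sum_j\theta_j\,\E P\min\{Kq_j,1\}\le8\big(\D_m(b)+\|b\|\big)\le8V.
\end{equation}

Put $C_j=\{z:q_j(z)\ge1/K\}$ and $u_t=\sum_j\theta_j\E[\one_{C_j}\mid t]$. By \eqref{eq:hit}, $\|u\|\le8V$ and
\[
\|(b+u)_-\|\le\theta_J+\sum_j\theta_j\,\E P(E_j\setminus C_j)=\theta_J+\sum_j\theta_j\,\E P(q_j\one_{q_j<1/K})\le9V/K.
\]
The set $C_j$ is determined by $Y_{\le j}=(Y_{iz})_{i\le j,\,z\in\cZ}$. Compare the law of $Y_{\le j}$ given $t$ with that of independent Bernoulli variables with means $p_z$. Since $\kl((1+K)p,p)\le2K^2p$ for small $p$,
\[
I(t;Y_{\le j})\le2K^2m\sum_{i\le j}\E P(E_i),\qquad\text{so}\qquad\sum_j\theta_jI(t;Y_{\le j})\le8K^2mV.
\]
Lemma \ref{lem:info}, applied to each $\one_{C_j}$ with $\tau=1/K$ and sample size $K^4m$, gives the last claim.
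\end{proof}

\begin{Lemma}\label{lem:main}
If $V>0$ and $\|b\|\le V$, there is a family $g\le b$ such that, for $m'=2K^6m$,
\[
\|b-g\|+\D_{m'}(g)\le\D_m(b)+cV/K,\qquad\D_{m'}(-g)\le\|b_-\|+cV/K.
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: the minorant.} Let $\theta_j=(1+1/K)^{-j}\theta_0$, where $\theta_0>\max|b|$, and choose $J$ with $\theta_J\le V/K$. For $1\le j\le J$, put
\[
w_j=\theta_{j-1}-\theta_j=\theta_j/K,\qquad\phi_j(y)=(\min(y,\theta_{j-1})-\theta_j)_+,\qquad E_j=\{z:b_t(z)>\theta_j\}.
\]
Set also $\phi_0(y)=-y_-$ and $E_0=\emptyset$. Sums over $j$ start at $1$ unless stated otherwise. We have $w_j\one_{E_{j-1}}\le\phi_j(b_t)\le w_j\one_{E_j}$ and $\sum_jw_j\E P(E_j)\le2V$.

Given $t$, let $Y_{jz}$ be independent Bernoulli variables with means $2Kp_z\one_{z\notin E_j}$. Let $q_j(z)$ be the conditional probability that $z\notin E_j$, given the preceding $Y$'s. Define
\[
C_j=\{z:q_j(z)<1/K\},\qquad g_t=\phi_0(b_t)+\sum_j\E[\one_{C_j}\mid t]\,\phi_j(b_t)\le b_t.
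\]
Since $\E P(C_j\setminus E_j)=\E P(q_j\one_{C_j})$,
\begin{equation}\label{eq:cont}
\E P(C_j\setminus E_j)\le\E P(C_j)/K,\qquad\text{and hence}\qquad\sum_jw_j\E P(C_j)\le4V.
\end{equation}
Put $I_j=I(t;Y_{\le j})$. Comparison with independent Bernoulli variables with means $2Kp_z$ gives $I_j\le4Km\sum_{i\le j}\E P(E_i)$. As $\sum_{j\ge i}w_j\le2Kw_i$,
\begin{equation}\label{eq:budget}
\sum_jw_jI_j\le16K^2mV.
\end{equation}

\emph{Step 2: upward deviations.} Let $\nu\in\cK_{m'}$. The bounds on $\phi_j(b_t)$ give
\[
\E(\nu_t-P)g_t\le\|b_-\|+\sum_jw_j\,\E\Big[(\nu_t-P)\one_{C_j}+P(C_j\setminus E_j)+P(E_j\setminus E_{j-1})\Big].
\]
Each of the three sums is at most $cV/K$. For the first, use Lemma \ref{lem:info} with $\tau=1/K$, together with \eqref{eq:cont} and \eqref{eq:budget}. For the second, use \eqref{eq:cont}. For the third, note that $\sum_jw_j\one_{E_j\setminus E_{j-1}}\le(b_t)_+/K$. This proves the second inequality of the lemma.

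\emph{Step 3: a subsample that is nearly independent of $Y$.} Fix $\nu\in\cK_{m'}$. Realize it by a Poisson sample of size $m'$ that is conditionally independent of $Y$ given $t$. By coloring the points at random, extract $K^4$ groups, each made of $K^2+1$ Poisson samples of size $m$. All these samples are mutually independent, and each has conditional mean $m\nu_t$ given $(t,Y)$.

Mutual information is superadditive over independent variables. So the informations between $Y_{\le j}$ and the individual groups add up to at most $I_j$. By symmetry, the first group $\boldsymbol\eta=(\eta^0,\ldots,\eta^{K^2})$ satisfies
\begin{equation}\label{eq:leak}
I(\boldsymbol\eta;Y_{\le j})\le I_j/K^4.
\end{equation}

\emph{Step 4: the coupling.} For $z\in C_j$, call $k=|\{i\le j:z\in C_i\}|$ the \emph{rank} of $(j,z)$. Define
\[
X_{jz}=\begin{cases}Y_{jz},&z\notin C_j,\\ \one\{\eta^k(z)\ge1\},&z\in C_j\text{ and the rank is }k\le K^2,\\ 0,&z\in C_j\text{ and the rank exceeds }K^2.\end{cases}
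\]
Consider the filtration that starts with $\eta^0$ and reveals $(Y_{jz},X_{jz})$ at step $(j,z)$. Which of the three cases applies, and the rank, are known before that step.

Let $\pi_{jz}$ be the conditional mean of $X_{jz}$ given the past. Let $\pi^0_{jz}$ be the same function of the past, computed under the law in which $\boldsymbol\eta$ and $Y$ are independent. In the first case, $\pi^0_{jz}=2Kp_zq_j(z)\ge2p_z$. In the second case, $\pi^0_{jz}=\bar p_z:=1-e^{-p_z}$, because $\eta^k(z)$ has not been examined before. The chain rule for relative entropy, data processing and \eqref{eq:leak} give
\begin{equation}\label{eq:chainrule}
\sum_z\E\kl(\pi_{jz},\pi^0_{jz})\le I(\boldsymbol\eta;Y_{\le j})\le I_j/K^4.
\end{equation}

Recall that $\kl(\pi,\pi^0)\ge(\pi^0-\pi)^2/(2\pi^0)$ when $\pi\le\pi^0$. In the first case, this implies $(\bar p_z-\pi_{jz})_+\le4\kl(\pi_{jz},\pi_{jz}^0)$: if the left-hand side is positive, then $\pi_{jz}\le\pi^0_{jz}/2$, and the relative entropy is at least $p_z/4$. In the second case, it implies
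\[
(\bar p_z-\pi_{jz})_+\le\sqrt{2p_z\kl(\pi_{jz},\pi_{jz}^0)}\le p_z/K+K\kl(\pi_{jz},\pi_{jz}^0).
\]
In the third case the left-hand side is at most $p_z$. This case is negligible: since $w_{j+K^2}\le w_j/K$, for each $z$,
\[
\sum_jw_j\one\{z\in C_j,\ \text{rank}>K^2\}\le\frac1K\sum_jw_j\one\{z\in C_j\}.
\]

Now apply Lemma \ref{lem:seq}(a). It gives Poisson samples $\xi_1,\ldots,\xi_J$ of size $m$, independent of one another and of $\xi_0:=\eta^0$. By \eqref{eq:cont}, \eqref{eq:budget} and \eqref{eq:chainrule},
\begin{equation}\label{eq:extra}
\frac1m\sum_{j,z}w_j\E(\xi_j(z)-X_{jz})_+\le\frac2K\sum_jw_j\E P(C_j)+\frac{\sum_jw_jI_j}{K^3m}+\theta_0\max_zp_z\le\frac{cV}K,
\end{equation}
provided that the $p_z$ are small enough.

\emph{Step 5: downward deviations.} If $z\notin C_j$ and $X_{jz}=1$, then $z\notin E_j$, so $\phi_j(b_t(z))=0$. If $z\in C_j$, then $\E[X_{jz}\mid t,Y]\le m\nu_t(z)$. Also $\E[\xi_0\mid t]=m\nu_t$. Since $0\le\phi_j\le w_j$ for $j\ge1$, these facts and \eqref{eq:extra} give
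\[
\frac1m\E\sum_{j=0}^J\xi_j\phi_j(b_t)\le\E\nu_tg_t+cV/K.
\]
Finally, $\sum_{j=0}^J\phi_j(b_t)\ge b_t-\theta_J$. Lemma \ref{lem:split} therefore shows that
\[
\E(Pb_t-\nu_tg_t)\le\D_m(b)+cV/K.
\]
The left-hand side equals $\|b-g\|+\E(P-\nu_t)g_t$. Take the supremum over $\nu$.
\end{proof}

\begin{Proposition}\label{prop:fixed}
If $S>0$ and $\D_m(h)\le S$, there is a family $g\le h$ such that, for $m'=2K^{12}m$,
\[
\|h-g\|+\D_{m'}(g)+\D_{m'}(-g)\le\D_m(h)+cS/K.
\]
\end{Proposition}

\begin{proof}
Write $h=a+b$ as in Lemma \ref{lem:chain}. Then $\D_{K^2m}(b)\le\D_m(h)+cS/K$. Apply Lemma \ref{lem:neg} to $b$ at size $K^2m$, with $V=cS$, and put $b'=b+u$. We obtain
\[
\|b'\|\le cS,\qquad\|b'_-\|\le cS/K,\qquad\D_{K^6m}(b')\le\D_m(h)+cS/K,
\]
and $\D_{K^6m}(\pm(a-u))\le cS/K$. Let $g'\le b'$ be given by Lemma \ref{lem:main} at size $K^6m$. Then $g=g'+a-u$ has the required properties.
\end{proof}

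\begin{proof}[Proof of Theorem \ref{thC}]
Write $H=\{h_t:t\in T\}$, and put
\[
S=\E\max_t(-P_nh_t),\qquad\Phi(s)=\E\max_t(\beta_t-sP_nh_t).
\]
If $S=0$, the functions coincide almost surely and $g_t=h_t$ works. So assume that $S>0$. It suffices to obtain the error $cS/K$ for $N\ge8K^{14}n$.

We may assume that $\cZ$ is finite. Indeed, approximate each $h_t$ in $L_1$ by its conditional expectation $\tilde h_t$ on a finite partition. A minorant $\tilde g_t$ of $\tilde h_t$ yields the minorant $\tilde g_t-|h_t-\tilde h_t|$ of $h_t$. All the terms change by an arbitrarily small amount.

\emph{From Poisson samples to $n$ points.} The function $\Phi$ is convex and $\Phi\ge\Phi(0)$. Hence $\Phi(s)\le\Phi(1)+(s-1)_+S$ for $s\ge0$. Let $m=K^2n$, and let $\eta$ be a Poisson sample of size $m$, with $M$ points. Complete it with independent points to $\lceil M/n\rceil$ blocks of size $n$. Since the $h_t$ are centered, Jensen's inequality gives
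\[
\E\max_t(\beta_t-\eta h_t/m)\le\E\Phi\big(\lceil M/n\rceil n/m\big)\le\Phi(1)+2S/K.
\]
Consequently, for every law $\mu$ of $t$,
\begin{equation}\label{eq:depois}
\E\beta_t+\D_m(h)\le\Phi(1)+2S/K.
\end{equation}
The same argument with $\beta=0$ shows that $\D_m(h)\le2S$.

\emph{From $N$ signed points to Poisson samples.} Let $t$ be any randomized function of $(Z_i,\ve_i)_{i\le N}$, and let $\mu$ be its law. Put
\[
\nu_t^\pm=\E\Big[\frac2N\sum_{i:\,\ve_i=\pm1}\delta_{Z_i}\ \Big|\ t\Big].
\]
Permute the $N$ pairs at random and continue the sequence with fresh independent pairs. Keep the first $M'$ pairs, where $M'$ is an independent Poisson variable with mean $N/2$. The points of either sign form a Poisson sample of size $N/4$. Therefore
\[
(1-\kappa)\nu^\pm+\kappa P\in\cK_{N/4},\qquad\text{where}\quad\kappa=\frac2N\E(M'-N)_+\le\sqrt{2/N}\le1/K.
\]
Let $g$ be given by Proposition \ref{prop:fixed} for the law $\mu$. Since $N/4\ge2K^{12}m$,
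\[
\|h-g\|+(1-\kappa)\,\E(\nu_t^+-\nu_t^-)g_t\le\D_m(h)+cS/K.
\]
Divide by $1-\kappa$, and use \eqref{eq:depois} and $\D_m(h)\le2S$. We obtain
\begin{equation}\label{eq:game}
\E\Big[\beta_t+P(h_t-g_t)+\frac2N\sum_i\ve_ig_t(Z_i)\Big]\le\Phi(1)+cS/K.
\end{equation}

\emph{One system for all choices of $t$.} The left-hand side of \eqref{eq:game} is affine in $g$, which ranges over a convex set. It is also affine in the conditional law of $t$ given the signed sample, which ranges over a finite-dimensional compact convex set. By the minimax theorem, after increasing $c$, a single system $g\le h$ satisfies \eqref{eq:game} for every such conditional law. Choosing $t$ to be the maximizer completes the proof.
\end{proof}

\section{Remarks on the form of the bound}

One might hope that the minorants in Theorem \ref{th:engine} can be chosen with a negligible Rademacher average, so that a condition such as \eqref{eq:fix} would apply to them. The following example shows that this is false, already for binary losses.

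\begin{Proposition}\label{prop:example}
For all $n,N\ge1$ and $\gamma>0$, there are a finite probability space and a class $H$ of $\{0,1\}$-valued functions such that $\E W_n(H)\ge1/2-n^{-1/2}$, while every system $0\le g_h\le h$ satisfies
\begin{gather*}
\E\max_h(P-P_N)g_h\ge\tfrac12\min_hPg_h-\gamma,\\
\E\min_h\Big(Pg_h-\frac{2\kappa}N\sum_{i=1}^N\ve_ig_h(Z_i)\Big)\le1-\frac\kappa2+2\gamma\qquad(1\le\kappa\le2).
\end{gather*}
\end{Proposition}

\begin{proof}
Let $P$ be uniform on $\{1,2\}\times\mathbb F_p^{2d}$, where $p$ is prime. For each $d$-dimensional subspace $E$, let $h_E$ equal $0$ on $(\{1\}\times E)\cup(\{2\}\times E^\perp)$ and $1$ elsewhere.

Two independent uniform vectors are orthogonal with probability at most $2/p$. So, with probability at least $1-n^2/p$, a sample of size $n$ contains no orthogonal pair. In that case each $h_E$ vanishes on sample points from at most one of the two halves. Then $W_n(H)\ge\min(n_1,n_2)/n$, where $n_1,n_2$ are the numbers of points in the halves. This gives the first claim for large $p$.

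Now choose $E$ and $k\in\{1,2\}$ uniformly, and assign $N$ points independently and uniformly to the two halves. Draw the points of half $k$ uniformly from $E$ if $k=1$, and from $E^\perp$ if $k=2$. Draw the other points uniformly. Then $\E P_Ng_{h_E}=\frac12\E Pg_{h_E}$.

For large $d$, the vectors in half $k$ are linearly independent with probability close to one. Conditionally on this event and on their number, they are uniform among linearly independent tuples. So the law of the sample is within total variation distance $\gamma$ of $P^N$. Hence $E$ can be coupled with a genuine sample in such a way that
\[
\E P_Ng_{h_E}\le\tfrac12\E Pg_{h_E}+\gamma.
\]
This gives the first displayed inequality. By symmetrization, the left-hand side of the second is at most $\E\min_h(Pg_h-\kappa(P-P_N)g_h)$. Evaluating at $h_E$ bounds this by $1-\kappa/2+2\gamma$.
\end{proof}

Thus the factor $2$ in \eqref{eq:Lambda} cannot be increased. With the factor $4$, the bound is essentially void on this class, although its empirical means stay above about $1/2$.

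Some increase of the sample size in Theorem \ref{thC} is also necessary. Let $H=\{h,-h\}$, where $h$ is a symmetric sign on a two-point space, and let $\beta=0$. The conclusion of the theorem forces the minorants to be within $O(n^{-1/2})$ of $\pm h$. The left-hand side is then at least $(2-o(1))\E|P_Nh|$. So one needs $N\ge(4-o(1))n/(1+\delta)^2$ as $n\to\infty$.

Three limitations remain. We have not tried to optimize the exponent $14$. Without a second moment bound, our converse at confidence $e^{-x}$ has error $\delta M$, so the factor in the sample size in Theorem \ref{thA}(2) is not shown to stay bounded if one wants to preserve $A-1$ as $A\to1$. Finally, the converses concern all the functions that fit the data at a given level, and not only the minimizer of the empirical risk in one fixed model.

\end{document}
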